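\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of the sup-norm estimate for $\dbar$\\ on product domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Li's theorem that the canonical solution of $\dbar u=f$ on
$\Omega^n$ is bounded when $f$ is bounded. Here $\Omega$ is any bounded planar domain
that has $C^{1,\alpha}$ boundary or satisfies a uniform exterior ball condition. The case
of the disc is Kerzman's problem. We expand the Bergman projection of $\Omega$ in a dyadic
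series and multiply $n$ copies of the series. All estimates of kernels take place in one
variable, and neither the form nor the domain is approximated.
\end{abstract}

\section{Introduction}

By H\"ormander's theorem \cite{Ho}, if $f$ is a $\dbar$-closed $(0,1)$-form with $L^2$
coefficients on a bounded pseudoconvex domain, then $\dbar u=f$ has exactly one $L^2$
solution orthogonal to the holomorphic $L^2$ functions. It is called the canonical
solution. In 1971, Kerzman \cite{Ker} asked whether, on the polydisc, a bounded $f$ always
admits a bounded solution. For forms on the bidisc that are smooth up to the boundary,
Henkin \cite{Hen} obtained a sup-norm estimate, and Landucci \cite{Lan} obtained one for
the canonical solution. Chen and McNeal \cite{CM} and Fassina and Pan \cite{FP} studied
more general products, still with conditions on derivatives of $f$. Dong, Pan and Zhang
\cite{DPZ} treated the canonical solution on products of $C^2$ planar domains when $f$ is
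continuous up to the boundary.

Kerzman's question was answered in 2022 by Yuan \cite{Yu} and by Li \cite{Li1}. Yuan's
factors have $C^2$ boundary. Li's are either simply connected with $C^{1,\alpha}$ boundary,
or piecewise $C^1$ with a uniform exterior ball condition. The revised version \cite{Li2}
covers all bounded $C^{1,\alpha}$ factors. For Lipschitz factors, Li, Long and Luo
\cite{LLL} estimate a solution that need not be canonical.

The purpose of this paper is to give a simpler proof of the following theorem, which
contains Theorem 1.1 of both \cite{Li1} and \cite{Li2}. We say that $\Omega\subset\CC$
satisfies a \emph{uniform exterior ball condition} if there is an $r>0$ such that every
point of $\partial\Omega$ lies on the boundary of a disc of radius $r$ disjoint from
$\Omega$.

\begin{theorem}\label{main}
Let $\Omega\subset\CC$ be a bounded domain that has $C^{1,\alpha}$ boundary for some
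$\alpha>0$, or satisfies a uniform exterior ball condition. For every $\dbar$-closed
$f=\sum_j f_j\,d\bar z_j\in L^\infty_{(0,1)}(\Omega^n)$, the canonical solution $u$ of
$\dbar u=f$ is given by the explicit series \eqref{formula}, and
\begin{equation}\label{est}
\|u\|_{L^\infty(\Omega^n)}\le (C_\Omega\, n)^n\max_j\|f_j\|_{L^\infty(\Omega^n)}.
\end{equation}
\end{theorem}

The idea is to write the Bergman projection of $\Omega$ as $P=I+B_1+B_2+\cdots$, where
\[
\|B_mv\|_\infty\le C\|v\|_\infty\qquad\text{and}\qquad
\|B_mv\|_\infty\le C2^{-m}\|\dbar v\|_\infty .
\]
Applying $P$ in all $n$ variables annihilates $u$. When the $n$ series are multiplied out,
the first term is $u$ itself. In every other term we use the second bound in the variable
with the largest index $m$, and the first bound in the remaining variables. The resulting
bounds are summable.

Several ingredients come from earlier work. The one-variable solution kernel is due to
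Barletta and Landucci (see \cite[Section 2]{DPZ}). We use it in the form $\partial_zG$, and
apply Bergman projections one variable at a time, as Li does. The bound \eqref{kbound} is
of a known type \cite{GW,DPZ,Li1,Li2}; we prove it directly. The use of the boundary
vanishing of the kernel appears in \cite{DPZ,Yu,Li1}. The principle of integrating by parts
in all variables except the one farthest from the pole underlies
\cite{Hen,Lan,FP,DPZ,Yu,Li1,LLL}. Those papers implement it with rational weights that
couple the variables. The weighted kernels must then be differentiated up to $n-1$ times and
estimated, and bounded data are reached by approximation. What is new here is the
replacement of these steps by a product of one-variable series. In addition, Caccioppoli's
identity makes pointwise bounds for second derivatives of $G$ unnecessary. Apart from
H\"ormander's existence theorem, the proof uses only textbook facts about Green's function
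and, in the $C^{1,\alpha}$ case, the Kellogg--Warschawski theorem.

Section 2 bounds the one-variable kernel, and Section 3 constructs the series for $P$.
Theorem \ref{main} is proved in Section 4. Section 5 records some further estimates that
follow from the same formula.

\section{Formula solution in one variable}

From now on $\Omega$ is as in Theorem \ref{main}. After a dilation, we may assume that
$\diam\Omega\le 1/2$. We write $D$ for the unit disc, $d(z)=\dist(z,\partial\Omega)$, and
$H^1_0(\Omega)$ for the closure of $C_c^\infty(\Omega)$ in $W^{1,2}(\Omega)$. In one
variable, $\partial=\partial/\partial z$ and $\dbar=\partial/\partial\bar z$ are taken in
the sense of distributions. Constants $C$ depend only on $\Omega$.

\subsection{Green's function}

Let $G$ be the positive Green's function of $\Omega$. It is symmetric, and
$G(z,w)+\log|z-w|$ is harmonic in each variable. For $g\in L^2(\Omega)$, the function
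\[
\cG g(z)=-\frac2\pi\int_\Omega G(z,w)g(w)\,dA(w)
\]
lies in $H_0^1(\Omega)$ and solves $\partial\dbar\,\cG g=g$. If $\phi:\Omega\to D$ is
holomorphic and injective, then by subordination \cite[Section 4.4]{Ra},
\begin{equation}\label{sub}
G(z,w)\le G_D(\phi(z),\phi(w))
=\frac12\log\Big(1+\frac{(1-|\phi(z)|^2)(1-|\phi(w)|^2)}{|\phi(z)-\phi(w)|^2}\Big).
\end{equation}
The hypothesis on $\partial\Omega$ enters the proof only through the next lemma.

\begin{lemma}\label{maps}
There is a constant $L$ such that, for each $\zeta\in\partial\Omega$, some holomorphic map
$\phi:\Omega\to D$ satisfies
\begin{equation}\label{phi}
1-|\phi(z)|\le L|z-\zeta|,\qquad |\phi(z)-\phi(w)|\ge L^{-1}|z-w|\qquad(z,w\in\Omega).
\end{equation}
\end{lemma}

\begin{proof}
If $D(a,r)$ is an exterior disc at $\zeta$, take $\phi(z)=r/(z-a)$. Then \eqref{phi}
follows from $r<|z-a|\le r+|z-\zeta|\le r+1$.

If $\partial\Omega$ is $C^{1,\alpha}$, it consists of finitely many Jordan curves, and one
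map for each curve $\Gamma$ will suffice. We may assume that $\Omega$ lies inside $\Gamma$.
Otherwise we first apply $z\mapsto1/(z-a)$ with $a$ inside $\Gamma$, which is bi-Lipschitz
on $\overline\Omega$. Let $\psi$ map $D$ conformally onto the inside of $\Gamma$. By the
Kellogg--Warschawski theorem \cite[Theorem 3.5]{Po}, $\psi$ extends to an injective $C^1$
map on $\overline D$ with $\psi'\ne0$. Its difference quotient is then continuous and
zero-free on $\overline D\times\overline D$, so $\psi$ is bi-Lipschitz. Take
$\phi=\psi^{-1}$, which has modulus one on $\Gamma$.
\end{proof}

\begin{proposition}\label{kernel}
The kernel $k(z,w)=-\frac2\pi\,\partial_zG(z,w)$ satisfies
\begin{equation}\label{kbound}
|k(z,w)|\le \frac{C}{|z-w|}\qquad(z,w\in\Omega,\ z\ne w).
\end{equation}
\end{proposition}

\begin{proof}
Fix $w$, and suppose first that $d(z)\le|z-w|$. Choose $\zeta\in\partial\Omega$ with
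$|z-\zeta|=d(z)$, so that $|w-\zeta|\le2|z-w|$. By \eqref{sub}, \eqref{phi} and
$\log(1+t)\le t$,
\[
G(z,w)\le 2L^4\,\frac{|z-\zeta|\,|w-\zeta|}{|z-w|^2}\le 4L^4\,\frac{d(z)}{|z-w|}.
\]
Since $G(\cdot,w)$ is positive and harmonic on the disc $D(z,d(z))$, Harnack's inequality
gives $|\partial_zG(z,w)|\le G(z,w)/d(z)\le4L^4/|z-w|$.

Thus $|(z-w)k(z,w)|\le 8L^4/\pi$ whenever $d(z)\le|z-w|$, and in particular whenever
$d(z)\le d(w)/2$. But $z\mapsto(z-w)k(z,w)$ is holomorphic in $\Omega$, the singularity at
$w$ being removable. By the maximum principle, the bound holds for all $z$.
\end{proof}

\subsection{The solution operator}

Let $P$ be the orthogonal projection of $L^2(\Omega)$ onto its holomorphic subspace
$A^2(\Omega)$, and put
\[
Tg(z)=\partial\,\cG g(z)=\int_\Omega k(z,w)g(w)\,dA(w),\qquad g\in L^2(\Omega).
\]
Differentiation under the integral is justified by \eqref{kbound}. We have $\dbar Tg=g$.
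Also $Tg\perp A^2(\Omega)$, because $\partial\psi\perp A^2(\Omega)$ for
$\psi\in C_c^\infty(\Omega)$, and hence for $\psi=\cG g\in H^1_0(\Omega)$. Therefore
\begin{equation}\label{P}
Pv=v-T\dbar v\qquad\text{whenever } v,\ \dbar v\in L^2(\Omega).
\end{equation}

\section{A series for the Bergman projection}

Fix a smooth radial function $\chi:\CC\to[0,1]$ with $\chi(\xi)=1$ for $|\xi|\le1$ and
$\chi(\xi)=0$ for $|\xi|\ge2$. For $m\ge1$, let
$\eta_m(\xi)=\chi(2^m\xi)-\chi(2^{m+1}\xi)$. Then $\eta_m$ is supported in
$2^{-m-1}\le|\xi|\le2^{-m+1}$, we have $|\nabla\eta_m|\le C2^m$, and
$\sum_{m\ge1}\eta_m(\xi)=1$ for $0<|\xi|\le1/2$. Let $T_m$ and $B_m$ be the integral
operators on $\Omega$ with the smooth kernels
\[
k_m(z,w)=\eta_m(w-z)\,k(z,w)\qquad\text{and}\qquad
b_m(z,w)=\frac{\partial k_m(z,w)}{\partial\bar w},
\]
respectively. Put $B_0=I$.

\begin{proposition}\label{series}
For every $m\ge1$:
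\begin{itemize}
\item[(i)] $\|T_m\|_{L^p\to L^p}\le C2^{-m}$ for $1\le p\le\infty$;
\item[(ii)] $B_m$ is bounded on $L^2(\Omega)$, and
$\int_\Omega|b_m(z,w)|\,dA(w)\le C$ for all $z\in\Omega$;
\item[(iii)] if $v,\dbar v\in L^2(\Omega)$, then $B_mv=-T_m\dbar v$.
\end{itemize}
For $v$ as in (iii), we have $Pv=\sum_{m\ge0}B_mv$ in $L^2(\Omega)$.
\end{proposition}

\begin{proof}
By \eqref{kbound}, $|k_m|\le C2^m$, and $k_m$ vanishes for $|z-w|>2^{-m+1}$. So (i) follows
from Young's inequality. The other parts rest on the following claim: for each $z\in\Omega$,
\begin{equation}\label{energy}
k_m(z,\cdot)\in H_0^1(\Omega)\qquad\text{and}\qquad
\|\nabla k_m(z,\cdot)\|_{L^2(\Omega)}\le C2^m.
\end{equation}

To prove it, take $0<\epsilon<\min\{d(z),2^{-m-1}\}$ and a function
$\rho\in C_c^\infty(D(z,\epsilon))$, radial about $z$, with integral one. Let
$h=-\cG(\partial\rho)\in H_0^1(\Omega)$. If $|w-z|\ge\epsilon$, then $k(\cdot,w)$ is
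holomorphic on $D(z,\epsilon)$. By the mean value property and the symmetry of $G$,
\[
k(z,w)=\int k(\xi,w)\rho(\xi)\,dA(\xi)
=\frac2\pi\int G(\xi,w)\,\partial\rho(\xi)\,dA(\xi)=h(w).
\]
The function $\eta=\eta_m(\cdot-z)$ vanishes on $D(z,\epsilon)$, so
$k_m(z,\cdot)=\eta h\in H_0^1(\Omega)$. Testing $\Delta h=-4\partial\rho$ against
$\eta^2\bar h\in H^1_0(\Omega)$ gives $\int_\Omega\nabla h\cdot\nabla(\eta^2\bar h)=0$. Since
\[
|\nabla(\eta h)|^2=|h|^2|\nabla\eta|^2
+\operatorname{Re}\big(\nabla h\cdot\nabla(\eta^2\bar h)\big),
\]
we obtain Caccioppoli's identity
$\int_\Omega|\nabla(\eta h)|^2=\int_\Omega|h|^2|\nabla\eta|^2$. The support of $\nabla\eta$
has area at most $C4^{-m}$, and on it $|h|=|k(z,\cdot)|\le C2^m$ and
$|\nabla\eta|\le C2^m$. This proves \eqref{energy}.

By \eqref{energy}, $\|b_m(z,\cdot)\|_{L^2}\le C2^m$ for all $z$, so $B_m$ is
Hilbert--Schmidt. As $b_m(z,\cdot)$ is supported in a disc of radius $2^{-m+1}$, the
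Cauchy--Schwarz inequality completes the proof of (ii).

If $v,\dbar v\in L^2(\Omega)$, then $\int_\Omega v\,\dbar\psi=-\int_\Omega\psi\,\dbar v$ for
all $\psi\in C_c^\infty(\Omega)$, and hence for all $\psi\in H_0^1(\Omega)$. Taking
$\psi=k_m(z,\cdot)$ gives (iii). Finally, $T=\sum_{m\ge1}T_m$ in the $L^2$ operator norm by
(i), so the last assertion follows from \eqref{P} and (iii).
\end{proof}

\section{Proof of Theorem \ref{main}}

If $X$ is a bounded operator on $L^2(\Omega)$, let $X^{(j)}$ be the bounded operator on
$L^2(\Omega^n)$ obtained by applying $X$ in the variable $z_j$. Operators acting in
different variables commute. In particular, the $P^{(j)}$ are commuting orthogonal
projections onto the kernels of $\partial/\partial\bar z_j$, and their product projects onto
the kernel of $\dbar$. So the canonical solution $u\in L^2(\Omega^n)$ satisfies
\begin{equation}\label{canon}
P^{(1)}\cdots P^{(n)}u=0.
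\end{equation}
By Fubini's theorem, $\partial u/\partial\bar z_j=f_j$ holds on almost every slice in the
$z_j$ direction. Proposition \ref{series} therefore gives
\begin{equation}\label{slice}
B_m^{(j)}u=-T_m^{(j)}f_j\quad(m\ge1),\qquad\qquad P^{(j)}u=\sum_{m\ge0}B_m^{(j)}u,
\end{equation}
and the series converges in $L^2(\Omega^n)$ by part (i).

We expand the factors of \eqref{canon} one after another. At the $j$-th step, we commute
$P^{(j)}$ to the right so that it acts directly on $u$, insert the series \eqref{slice}, and
move the other factors, which are bounded on $L^2$, inside the sum. The result is an
iterated series in $L^2(\Omega^n)$:
\begin{equation}\label{expand}
0=\sum_{m_1\ge0}\cdots\sum_{m_n\ge0}B_{m_1}^{(1)}\cdots B_{m_n}^{(n)}u .
\end{equation}
The term with $\mathbf m=(m_1,\dots,m_n)=0$ is $u$. For $\mathbf m\ne0$, let
$j=j(\mathbf m)$ be the first index at which $m_j$ is largest. By \eqref{slice}, the
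corresponding term is $-S_{\mathbf m}f$, where
\[
S_{\mathbf m}f=\Big(\prod_{i\ne j}B_{m_i}^{(i)}\Big)T_{m_j}^{(j)}f_j .
\]
By parts (i) and (ii) of Proposition \ref{series},
\[
\|S_{\mathbf m}f\|_\infty\le C^n2^{-m_j}\|f_j\|_\infty
\le C^n\,2^{-(m_1+\dots+m_n)/n}\max_i\|f_i\|_\infty .
\]
Hence \eqref{expand} becomes
\begin{equation}\label{formula}
u=\sum_{\mathbf m\ne0}S_{\mathbf m}f,
\end{equation}
with absolute convergence in $L^\infty(\Omega^n)$. Since
$\sum_{m\ge0}2^{-m/n}=(1-2^{-1/n})^{-1}\le2n$, the estimate \eqref{est} follows. \qed

\section{Remarks}

\noindent{\bf 1. Different factors.} The proof applies without change to
$\Omega_1\times\dots\times\Omega_n$, where each $\Omega_j$ satisfies either hypothesis of
Theorem \ref{main}.

\medskip
\noindent{\bf 2. $L^p$ estimates.} Write
$b_m=\eta_m\,\partial_{\bar w}k+k\,\partial_{\bar w}\eta_m$. The modulus of the second term
has integral at most $C$ in either variable, by \eqref{kbound}. The modulus of the first
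term is symmetric in $z$ and $w$, because $G$ is real and symmetric. So Proposition
\ref{series}(ii) also gives $\int_\Omega|b_m(z,w)|\,dA(z)\le C$. By Schur's test, the $B_m$
are uniformly bounded on $L^p(\Omega)$ for $1\le p\le\infty$. The argument of Section 4 then
proves \eqref{est} with $L^p$ norms on both sides, for every $\dbar$-closed $f$ with
coefficients in $L^p\cap L^2$. This recovers the $L^p$ bounds of \cite{Yu,Li2} for such
forms.

\medskip
\noindent{\bf 3. A weighted estimate.} Our domains satisfy a uniform exterior cone
condition, so Hardy's inequality $\|\psi/d\|_{L^2}\le C\|\nabla\psi\|_{L^2}$ holds for
$\psi\in H_0^1(\Omega)$; see \cite{An}. Together with \eqref{energy} and the
Cauchy--Schwarz inequality, it gives $\int_\Omega|k_m(z,w)|\,d(w)^{-1}dA(w)\le C$. By
H\"older's inequality,
\[
\int_\Omega|k_m(z,w)|\,d(w)^{-\beta}\,dA(w)\le C2^{-(1-\beta)m},\qquad 0\le\beta<1 .
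\]
Using this bound for $T_{m_j}^{(j)}$ in \eqref{formula}, we recover
\cite[Theorem 5.1]{Li1}: under the hypotheses of Theorem \ref{main},
\[
\|u\|_{L^\infty(\Omega^n)}\le\Big(\frac{C_\Omega\,n}{1-\beta}\Big)^n
\max_j\|d(z_j)^\beta f_j\|_{L^\infty(\Omega^n)} .
\]

\end{document}
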